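# Beyond the linear load: optimal storage of extremely noisy patterns in Dense Associative Memories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four-spin associative memories with $N$ neurons can hold $K\sim N^3$ clean patterns. When each pattern is presented as a matrix with signal $O(1)$ and noise $O(\sqrt N)$ per entry, the networks proposed so far retain only $K\sim N$. We prove that this loss comes from Hebb's rule and can be removed.

Write the noise amplitude as $\sqrt N/\theta$, with $\theta>1$. A four-spin network on $2N$ Ising neurons, trained by a rule *linear* in the data, recalls order $N^2$ patterns. A rule of degree $D$ raises the load to order $\min\{N^2\theta^{2D},N^3\}$. Conversely, no rule of degree $D$ acting on $N^4$ noisy synapses exceeds order $\min\{DN^2\theta^{2D},N^3\}$, whatever the retrieval procedure. Finally, no procedure recalls more than $O(N)$ patterns from the Hebbian tensor, even if that tensor is known exactly. No replica ansatz is used.

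## 1 Introduction

Dense associative memories [2] replace the pairwise couplings of the Hopfield model by interactions among groups of neurons. With four-spin interactions they store $K\sim N^3$ clean patterns [3, 4].

Alemanno, Centonze and Fachechi [1] used these synapses to withstand noise. Each pattern $\xi^\mu$ is presented as a matrix $\eta^\mu$, equal to $\xi^\mu\xi^{\mu\top}$ plus Gaussian noise. Their minimal dense associative memory (MDAM) has cost function proportional to $-\sum_\mu(\sigma^\top\eta^\mu\sigma)^2$. Within replica symmetry, they found retrieval at noise of order $\sqrt N$ for loads up to $K\simeq0.65N$, improving on [5]. A signal-to-noise argument indicated that superlinear loads are out of reach.

Agliari and De Marzo [6] extended that argument to a general noise amplitude $\omega$ and obtained the trade-off $K\omega^4\lesssim N^3$. Later work also describes noise tolerance as something bought by lowering the load [7, 8]. To our knowledge, the linear load remains the best result for these data. The milder trade-off $K\omega^2\lesssim N^3$ in [6, 7] concerns different data, with independent noise on each of the $N^4$ couplings.

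Here we keep the data and the order of the interactions, and optimize over the learning rule. We obtain three results.

1. An explicit network recalls order $N^2$ patterns with a linear rule, and order $N^3$ with a rule of logarithmic degree. It works at every noise level below the threshold for estimating a single pattern.
2. These loads are optimal among all polynomial rules and all decoders. The bounds match up to constants at bounded degree and at saturation, and up to $O(\log N)$ in between.
3. The linear load is an information-theoretic limit of the Hebbian tensor. Changing the dynamics of the MDAM, or post-processing its couplings, cannot overcome it.

Several ingredients have precedents. Binding data to random labels goes back to tensor-product representations and indexing memories [9, 10, 11]. The gain $\theta^{2D}$ is familiar from walk-based estimators [12] and from query lower bounds for principal component analysis [13]. Lower bounds for linear sketches appear in [14]. Schramm and Wein [15] and Sohn and Wein [16] bound the correlation between a low-degree polynomial and a planted signal, and we borrow their expansion in signal and noise variables. Since our decoders are arbitrary, we need a different estimate, on the variance that survives once the noise is revealed (Proposition 4).

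We follow two routes. Crosstalk estimates bound the capacity from below, and information inequalities bound it from above. Together they give a phase diagram in the plane of degree and load.

## 2 Tagged Dense Associative Memory

**Definition 1.** The patterns $\xi^1,\dots,\xi^K$ are independent and uniform in $\{\pm1\}^N$. The network sees only the symmetric matrices
$$\eta^\mu_{ij}=\xi^\mu_i\xi^\mu_j+\omega J^\mu_{ij},\qquad \omega=\sqrt N/\theta. \tag{2.1}$$
The $J^\mu_{ij}$, $i\le j$, are independent centred Gaussians, of variance $1$ off the diagonal and $2$ on it. The parameter $\theta>1$ is fixed. We set
$$u^\mu=\xi^\mu/\sqrt N,\qquad G^\mu=J^\mu/\sqrt N,\qquad Y^\mu=\frac{\theta}{N}\eta^\mu=\theta u^\mu u^{\mu\top}+G^\mu .$$

**Remark 1.** In [1] the noise amplitude is $\sqrt K$, with $K=\alpha N$, and the averages treat $J_{ij}$ and $J_{ji}$ as independent. Only the symmetric part enters the cost function, so $\theta^2=2/\alpha$. The range $\alpha\lesssim0.65$ thus reads $\theta\gtrsim1.75$, whereas our assumption $\theta>1$ reads $\alpha<2$.

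For $\theta<1$, no estimator based on $\eta^\mu$ alone has a non-vanishing overlap with $\xi^\mu$ [17]. For $\theta>1$, the signs of the top eigenvector of $\eta^\mu$ have limiting overlap
$$m_\theta=\operatorname{erf}\sqrt{(\theta^2-1)/2}.$$

**Definition 2.** Let $R$ be an auxiliary random variable, independent of the patterns and the noise. A *learning rule of degree $D$ with $M$ synapses* is a family of square-integrable functions $F_1,\dots,F_M$ of the data and of $R$. For each value of $R$, every $F_e$ is a polynomial of total degree at most $D$ in the entries of $\eta^1,\dots,\eta^K$. The stored weights are
$$w_e=F_e+\tau\sqrt{\operatorname{Var}F_e}\;\zeta_e, \tag{2.2}$$
where the $\zeta_e$ are independent standard Gaussians. The constant $\tau$ is the relative imprecision of a synapse, as in [18].

**Definition 3.** The *cue* $\chi^\mu$ is obtained by flipping each entry of $\xi^\mu$ independently with probability $(1-m_0)/2$. A *decoder* is any map from $(w,R,\chi^\mu)$ to $\hat\sigma^\mu\in\{\pm1\}^N$. It *recalls* the patterns if $\mathbb E|\hat\sigma^\mu\cdot\xi^\mu|\ge m_1N$ for every $\mu$, where $m_1>m_0$ is fixed. The capacity $K^*(N,M,D)$ is the largest $K$ that can be recalled using a rule of degree $D$ with at most $M$ synapses.

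Our main result is the following.

**Theorem 1.** *Fix $\theta>1$, $\tau>0$ and $0<m_0<m_1<m_\theta$. There are constants $c,C>0$ such that, for large $N$, all $D\ge1$ and all $N^3\le M\le N^4$,*
$$c\,\frac{M}{N^2}\min\{\theta^{2D},N\}\le K^*(N,M,D)\le C\,\frac{M}{N^2}\min\{D\theta^{2D},N\}. \tag{2.3}$$

The lower bound is attained by the next network. Let $T_D$ be the Chebyshev polynomial with $T_D(y+y^{-1})=y^D+y^{-D}$, and put
$$f_D=\frac{T_D}{\theta^D+\theta^{-D}},\qquad D_N=\Big\lfloor\frac{\ln N}{2\ln\theta}\Big\rfloor .$$

**Definition 4.** The *tagged dense associative memory* has neurons $\sigma\in\{\pm1\}^N$ and $z\in\{\pm1\}^n$, with $\sqrt N\le n\le N$. Each pattern receives an independent uniform tag $a^\mu\in\{\pm1\}^n$. Let $A^\mu$ be the matrix $f_D(Y^\mu)$ with its diagonal set to zero. The rule and the cost function are
$$F_{ij,kl}=\sum_{\mu=1}^KA^\mu_{ij}a^\mu_ka^\mu_l,\qquad H(\sigma,z)=-\frac1{n^2}\sum_{i\ne j}\sum_{k\ne l}w_{ij,kl}\,\sigma_i\sigma_jz_kz_l, \tag{2.4}$$
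with one weight (2.2) for each $i<j$ and $k<l$, extended by symmetry.

**Remark 2.** For $D=1$ the rule is $F_{ij,kl}\propto\sum_\mu\eta^\mu_{ij}a^\mu_ka^\mu_l$, which is local and incremental. With $n=\lfloor N/3\rfloor$ it uses fewer synapses than the $\binom N4$ four-spin couplings of the MDAM.

Clamping either layer leaves a pairwise network on the other. Its couplings are the zero-diagonal matrices
$$W(z)_{ij}=\frac1{n^2}\sum_{k\ne l}w_{ij,kl}z_kz_l,\qquad V(\sigma)_{kl}=\frac1{nN}\sum_{i\ne j}w_{ij,kl}\sigma_i\sigma_j .$$

**Definition 5.** Given a cue $\chi$, the *read-out* sets $\hat z$ to the sign of the top eigenvector of $V(\chi)$. It then returns $\hat\sigma$, the sign of the top eigenvector of $W(\hat z)$. It runs in polynomial time and does not consult the list of tags. The order parameters are
$$m_\mu(\sigma)=\frac{\xi^\mu\cdot\sigma}N,\qquad p_\mu(z)=\frac{a^\mu\cdot z}n,\qquad Q_\mu(\sigma)=\frac{\sigma^\top A^\mu\sigma}N .$$

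An event holds *with overwhelming probability* (w.o.p.) if it has probability $1-O(N^{-k})$ for every $k$, uniformly in the allowed $n,D,K$. We write $o(1)$ for a quantity that w.o.p. is smaller in modulus than any fixed positive number. Our network has $K\le N^3$, so such statements hold for all patterns at once. Unless stated otherwise, $c$ and $C$ depend only on $\theta$ and $\tau$. The operator norm of a matrix is $\|\cdot\|$.

### 2.1 Route One: Crosstalk Estimates

We first describe one filtered pattern, omitting the index $\mu$. Let $v$ be the top unit eigenvector of $Y$, with $u\cdot v\ge0$.

**Proposition 1.** *Let $1\le D\le D_N$. The following hold w.o.p.*

(i) *$f_D(Y)=(1+o(1))vv^\top+B$, with $Bv=0$ and $\|B\|\le(2+o(1))/(\theta^D+\theta^{-D})$.*

(ii) *$|v-x/\sqrt N|=o(1)$, where $x=\sqrt{1-\theta^{-2}}\,\xi+g/\theta$ and $g$ is a standard Gaussian vector independent of $(\xi,\chi)$.*

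(iii) *$\|A\|\le3$ and $\|A-xx^\top/N\|\le C\theta^{-D}+o(1)$. If $D=1$, then $\|A-f_1(Y)\|=o(1)$.*

Next we control the interference among patterns. For $\gamma\in(0,1)$ put
$$S(z)=\{\mu:p_\mu(z)^2>\gamma\},\qquad P(z)=\sum_{\mu\in S(z)}p_\mu(z)^2 .$$

**Proposition 2.** *Fix $\gamma\in(0,1)$. Let $1\le D\le D_N$ and $K\le\gamma n^2\theta^{2D}$. W.o.p., for all $z$ and $\mu$,*
$$\Big\|W(z)-\sum_{\nu\in S(z)}p_\nu(z)^2A^\nu\Big\|\le C\sqrt\gamma, \tag{2.5}$$
$$P(z)\le1+o(1),\qquad \max_\nu p_\nu(z)^2\ge1-C\sqrt{(1-P(z))_+}-o(1), \tag{2.6}$$
$$\big\|V(\chi^\mu)-Q_\mu(\chi^\mu)\,a^\mu a^{\mu\top}/n\big\|\le C\sqrt\gamma. \tag{2.7}$$

Both propositions are proved in Appendix A. Combining (2.5), (2.6) and $\|A^\nu\|\le3$ gives, for all $z$ and $\mu$,
$$\|W(z)-A^\mu\|\le C\big(1-p_\mu(z)^2+\sqrt\gamma\big). \tag{2.8}$$

**Theorem 2.** *Fix $\theta>1$, $\tau\ge0$, $m_0\in(0,1]$ and $\delta\in(0,1/2)$. There are $\gamma,\varepsilon>0$ and $D_0\ge2$ with the following property. If $D=1$ or $D_0\le D\le D_N$, and if*
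$$K\le\gamma n^2\theta^{2D},$$
*then w.o.p. both statements below hold.*

(a) *For every $\mu$, the read-out of $\chi^\mu$ satisfies $|m_\mu(\hat\sigma)|\ge m_\theta-\delta$.*

(b) *Every configuration with $H\le\min H+2\varepsilon N$ satisfies, for some $\mu$,*
$$p_\mu(z)^2\ge1-\delta,\qquad |m_\mu(\sigma)|\ge\bar m-\delta .$$
*Here $\bar m=m_\theta$ if $D\ge D_0$, and $\bar m^2=(1-\sqrt{8/\pi}/\theta)_+$ if $D=1$. Moreover, every $\mu$ has such a configuration with $H\le\min H+\varepsilon N$.*

*Proof.* Put $\varepsilon_0=\sqrt\gamma+\theta^{-D_0}$. We choose $\varepsilon$ small in terms of $\delta$, and then $\varepsilon_0$ small in terms of $\varepsilon$, $\delta$ and $m_0$.

Let $d(\sigma)=(\|x\|_1-|x\cdot\sigma|)/N$. The variables $\xi_ix_i$ are independent Gaussians with mean $\sqrt{1-\theta^{-2}}$ and variance $\theta^{-2}$. Hence $m_\mu(\operatorname{sign}x)=m_\theta+o(1)$, and for fixed $\kappa>0$ at most $(\theta\kappa+o(1))N$ entries have $|x_i|\le\kappa$.

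Choose the global sign of $\sigma$ so that $x\cdot\sigma\ge0$. Each further disagreement with $\operatorname{sign}x$ adds at least $2\kappa/N$ to $d(\sigma)$. Therefore, for all $\sigma$,
$$|m_\mu(\sigma)|\ge m_\theta-2\theta\kappa-d(\sigma)/\kappa-o(1). \tag{2.9}$$

(a) Proposition 1 gives
$$Q_\mu(\chi^\mu)=\frac{\theta m_0^2}{\theta+\theta^{-1}}+o(1)\quad(D=1),\qquad Q_\mu(\chi^\mu)\ge(1-\theta^{-2})m_0^2-C\varepsilon_0\quad(D\ge D_0).$$
In both cases $Q_\mu(\chi^\mu)\ge q:=(1-\theta^{-2})m_0^2/3$.

By (2.7) and the Davis–Kahan inequality, the top eigenvector of $V(\chi^\mu)$ lies within $C\sqrt\gamma/q$ of $\pm a^\mu/\sqrt n$. Each wrong sign contributes at least $1/n$ to the squared distance, so $1-p_\mu(\hat z)^2\le C\gamma/q^2$. Since (2.8) is uniform in $z$, it applies to $\hat z$.

Thus $W(\hat z)$ is within $\varepsilon_1=C(\varepsilon_0+\gamma/q^2)$ of $f_1(Y^\mu)$ if $D=1$, and of $xx^\top/N$ if $D\ge D_0$. Both matrices have a gap of at least $c$ below their top eigenvalue. The top eigenvector $\hat v$ of $W(\hat z)$ therefore satisfies $|\hat v-x/\sqrt N|\le C\varepsilon_1$, up to sign.

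Wherever the signs of $\hat v$ and $x$ differ, $|x_i|\le|x_i-\sqrt N\hat v_i|$. By Cauchy–Schwarz, $d(\hat\sigma)\le C\varepsilon_1$. Now apply (2.9), taking first $\kappa$ and then $\varepsilon_1$ small.

(b) Let $e_\mu=\max_\sigma Q_\mu(\sigma)$. There is a deterministic $e\ge c$ such that $|e_\mu-e|\le C\varepsilon_0$ for all $\mu$. For $D\ge D_0$, take $e=(\mathbb E|x_1|)^2$ and use Proposition 1(iii). For $D=1$, use Gaussian concentration, noting that the law of $e_\mu$ given $\xi^\mu$ does not depend on $\xi^\mu$ and that $e_\mu\ge Q_\mu(\xi^\mu)\ge c$.

We have $-H=\sigma^\top W(z)\sigma$. By (2.8), the configuration with $z=a^\mu$ and $\sigma$ maximizing $Q_\mu$ has $-H/N\ge e-C\varepsilon_0$. By (2.5) and (2.6), every configuration has
$$-H/N\le eP(z)+C\varepsilon_0\le e+C'\varepsilon_0 .$$
For $\varepsilon_0$ small, the configurations just constructed thus have $H\le\min H+\varepsilon N$.

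Now let $H(\sigma,z)\le\min H+2\varepsilon N$. The last display gives $P(z)\ge1-C\varepsilon$. By (2.6), some $\mu$ has $p_\mu^2\ge1-C\sqrt\varepsilon$, and then (2.8) gives $Q_\mu(\sigma)\ge e_\mu-C\sqrt\varepsilon$.

If $D\ge D_0$, Proposition 1(iii) yields $d(\sigma)\le C\sqrt\varepsilon$, and (2.9) concludes. If $D=1$, then
$$(\theta+\theta^{-1})Q_\mu(\sigma)=\theta m_\mu(\sigma)^2+\sigma^\top G^\mu\sigma/N+o(1),$$
and this equals $\theta+o(1)$ at $\sigma=\xi^\mu$. The increments of $\sigma^\top G^\mu\sigma$ have variance at most $4|\sigma-\sigma'|^2$. The Sudakov–Fernique inequality and concentration give $\max_\sigma\sigma^\top G^\mu\sigma/N\le\sqrt{8/\pi}+o(1)$. Hence $\theta m_\mu^2\ge\theta-\sqrt{8/\pi}-C\sqrt\varepsilon$. ∎

**Remark 3.** Part (b) is retrieval in the thermodynamic sense of [1]. There are at most $4^N$ configurations, so for $\beta\ge3/\varepsilon$ the Gibbs measure gives mass at least $1-e^{-N}$ to these retrieval states. Since the tags are nearly orthogonal, a path of single flips between the valleys of two patterns must climb above $\min H+2\varepsilon N$. For the linear rule, $\bar m>0$ when $\theta>\sqrt{8/\pi}\approx1.60$, which includes the whole range treated in [1].

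### 2.2 Route Two: Information Bounds

Let $h(m)$ be the entropy, in nats, of a $\pm1$ variable with mean $m$. Put $\Delta=h(m_0)-h(m_1)>0$ and $\boldsymbol\xi=(\xi^1,\dots,\xi^K)$.

**Proposition 3.** *If a decoder recalls $K$ patterns from $(w,R)$, then*
$$I(\boldsymbol\xi;w,R)\ge K(N\Delta-\ln2).$$

*Proof.* Let $s$ be the sign of $\hat\sigma^\mu\cdot\xi^\mu$. The variables $s\hat\sigma^\mu_i\xi^\mu_i$ have average mean at least $m_1$. By subadditivity and concavity of entropy, the conditional entropy of $\xi^\mu$ given $(w,R,\chi^\mu)$ is at most $\ln2+Nh(m_1)$. Given $\chi^\mu$ alone, it equals $Nh(m_0)$.

The cue is independent of $(w,R)$ given $\xi^\mu$. Hence
$$I(\xi^\mu;w,R)\ge I(\xi^\mu;w,R\mid\chi^\mu)\ge N\Delta-\ln2 .$$
The patterns are independent, so the sum of the left sides is at most $I(\boldsymbol\xi;w,R)$. ∎

The key estimate says that a low-degree synapse spends almost all of its variance on the noise.

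**Proposition 4.** *For large $N$, every $K$, every $1\le D\le D_N$ and every polynomial $F$ of degree at most $D$ in the data,*
$$\mathbb E\operatorname{Var}(F\mid J)\le C\,\frac{D\theta^{2D}}N\operatorname{Var}F, \tag{2.10}$$
*where $J=(J^1,\dots,J^K)$ and $C$ depends only on $\theta$.*

The proof is in Appendix B. Since $(R,J)$ is independent of the patterns, revealing it gives
$$I(\boldsymbol\xi;w,R)\le I(\boldsymbol\xi;w\mid R,J)\le\frac12\sum_e\mathbb E\ln\Big(1+\frac{\operatorname{Var}(F_e\mid R,J)}{\tau^2\operatorname{Var}F_e}\Big).$$
The second step is the Gaussian maximum-entropy bound, with constant synapses discarded. The ratio of variances has mean at most $1$ for any rule. For $D\le D_N$, we may also apply (2.10) at fixed $R$. Jensen's inequality gives, for every $D$,
$$I(\boldsymbol\xi;w,R)\le\frac M2\ln\Big(1+\frac C{\tau^2}\min\Big\{\frac{D\theta^{2D}}N,1\Big\}\Big). \tag{2.11}$$

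Hebb's rule obeys a stronger bound, which needs no synaptic noise.

**Theorem 3.** *Let $\mathsf T=\sum_\mu\eta^\mu\otimes\eta^\mu$. For all $N$ and $K$,*
$$I(\boldsymbol\xi;\mathsf T)\le\tfrac38\theta^4(N^2+3K). \tag{2.12}$$
*Consequently, any decoder that recalls the patterns from $\mathsf T$ has $K\le\big(\frac{3\theta^4}{8\Delta}+o(1)\big)N$.*

We prove (2.12) in Appendix C, and the consequence follows from Proposition 3. The couplings of the MDAM are functions of $\mathsf T$. Since $\theta^4=N^2/\omega^4$, the bound reads $K\omega^4\lesssim N^3$, which is the trade-off of [6], now valid for every decoder.

### 2.3 Phase Diagram

*Proof of Theorem 1.* The upper bound follows from Proposition 3 and (2.11).

For the lower bound, apply Theorem 2(a) with $\delta<m_\theta-m_1$ and $n=\lceil\sqrt M/N\rceil$. Then $\sqrt N\le n\le N$ and $\binom N2\binom n2\le M$. Use the degree $D'=\min\{D,D_N\}$ if this is at least $D_0$, and $D'=1$ otherwise. In both cases $\theta^{2D'}\ge c\min\{\theta^{2D},N\}$, with $c$ allowed to depend on $D_0$. ∎

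With $M=N^4$ synapses, the picture at noise $\sqrt N/\theta$ is as follows.

| Learning rule | Largest load that can be recalled |
|---|---|
| Hebbian tensor, including the MDAM | $O(N)$ |
| Best rule of any fixed degree $D\ge1$ | $\Theta(N^2)$ |
| Best rule of degree $D\sim bD_N$, $0<b<1$ | $N^{2+b+o(1)}$ |
| Best rule of degree $D\ge D_N$ | $\Theta(N^3)$ |

In the plane of the scaled degree $b=D/D_N$ and the load exponent $\ln K/\ln N$, recall is possible below the line $2+\min\{b,1\}$ and impossible above it. Few tag neurons are needed to leave the linear regime: by Theorem 2, the linear rule recalls a superlinear number of patterns as soon as $n\gg\sqrt N$.

## 3 Conclusions

Tolerating noise of order $\sqrt N$ does not require a linear load. Binding each noisy matrix to a random tag gains a factor of order $N$ over the MDAM, with a rule linear in the data. Each further degree gains a factor $\theta^2$, until the load reaches its noiseless order $N^3$. At that end the rule amounts to denoising each pattern before storing it, and Theorem 1 shows that no polynomial rule gets there with substantially smaller degree.

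Some questions remain open. We have determined orders of magnitude, not critical constants, and a factor $D=O(\log N)$ separates the two sides of (2.3) at intermediate degrees. The upper bound in Theorem 1 uses $\tau>0$, whereas Theorems 2 and 3 do not. Finally, our read-out is spectral, and we have not analysed Glauber dynamics started from a cue.

## A Crosstalk computations: details

Throughout, $1\le D\le D_N$ and $r=N\theta^{-2D}\in[1,N]$.

### A.1 A single pattern

We use two published estimates.

- For fixed $\theta>1$, the top eigenvalue satisfies $|\lambda_1(Y)-\theta-\theta^{-1}|\le N^{-1/3}$ w.o.p. [19, Theorem 2.7].
- For $s>0$, $\mathbb P(\|G\|>2+s)\le2e^{-Ns^2/4}$ [20, Theorem II.11].

*Proof of Proposition 1.* The first estimate gives $f_D(\lambda_1)=1+O(DN^{-1/3})$. By the second estimate and interlacing, all other eigenvalues have modulus at most $2+N^{-1/3}$. There $|T_D|\le2\cosh(DN^{-1/6})=2+o(1)$, which proves (i).

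As a function of $\theta$, the eigenvalue $\lambda_1$ is convex, with subgradient $(u\cdot v)^2$. Applying the first estimate at nearby values of $\theta$ gives $(u\cdot v)^2=1-\theta^{-2}+o(1)$.

Given $(\xi,\chi)$, the law of $Y$ is invariant under rotations that fix $u$. The direction of $v-(u\cdot v)u$ is therefore uniform in $u^\perp$. Realizing it as the normalized projection of a Gaussian vector $g$ proves (ii).

Deleting the diagonal of a matrix at most doubles its norm. The diagonals of $xx^\top/N$ and of $Y$ have norm $o(1)$. This gives (iii). ∎

### A.2 Sums of independent matrices

Let $\mathcal G$ be the event that $\|f_D(Y)\|\le2$ and $\|f_D(Y)\|_F^2\le11r$. It holds w.o.p. by Proposition 1(i), and it depends only on the eigenvalues of $Y$. Put $\bar A=A\mathbf 1_{\mathcal G}$.

**Lemma 1.** *For every unit vector $y$ and all $|\ell|\le c$,*
$$\mathbb E\exp(\ell N\,y^\top\bar Ay)\le\exp(Cr\ell^2).$$

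*Proof.* In law, $Y=OY_0O^\top$, where $Y_0=\theta e_1e_1^\top+G$. The matrix $O$ is independent of $Y_0$ and, given $u$, uniform among orthogonal matrices with $Oe_1=u$. Fix $Y_0$ in $\mathcal G$ and write $E=f_D(Y_0)$.

Then $\tilde y=O^\top y=be_1+\sqrt{1-b^2}\,\varphi$, where $b=u\cdot y$ and $\varphi$ is an independent uniform unit vector in $e_1^\perp$. Since $\mathbb Eb^2=1/N$, we have $\mathbb E\tilde y\tilde y^\top=I/N$. Hence
$$X(y)=N\tilde y^\top E\tilde y-\operatorname{tr}E$$
is centred. Moreover,
$$N\,|\tilde y^\top E\tilde y-\varphi^\top E\varphi|\le5Nb^2+N(e_1^\top E\varphi)^2,$$
and the right side has bounded subexponential norm.

Let $E'$ be the traceless part of the compression of $E$ to $e_1^\perp$. Let $g'=|g'|\varphi$ be a standard Gaussian vector in that space. Jensen's inequality over $|g'|$ gives
$$\mathbb Ee^{\ell(N-1)\varphi^\top E'\varphi}\le\mathbb Ee^{\ell g'^\top E'g'}\le e^{2\ell^2\|E'\|_F^2}\qquad(|\ell|\le1/16).$$
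By Cauchy–Schwarz and $r\ge1$, it follows that $\mathbb Ee^{\ell X(y)}\le e^{Cr\ell^2}$ for $|\ell|\le c$.

Finally, $Ny^\top Ay=X(y)-\sum_iy_i^2X(e_i)$. Cauchy–Schwarz and convexity of the exponential conclude the proof. ∎

**Lemma 2.** *Let $B^\mu$ be independent symmetric $d\times d$ matrices. Suppose that $\mathbb E\exp(\ell d\,y^\top B^\mu y)\le\exp(C\varrho\ell^2)$ for all unit $y$ and all $|\ell|\le c$. For deterministic coefficients $s_\mu$, with probability at least $1-e^{-2d}$,*
$$\Big\|\sum_\mu s_\mu B^\mu\Big\|\le C'\big(\sqrt{\varrho/d}\,\|s\|_2+\|s\|_\infty\big).$$

*Proof.* For fixed $y$, Chernoff's bound gives
$$\mathbb P\Big(\Big|\sum_\mu s_\mu y^\top B^\mu y\Big|>t\Big)\le2\exp\Big(-c'\min\Big\{\frac{d^2t^2}{\varrho\|s\|_2^2},\frac{dt}{\|s\|_\infty}\Big\}\Big).$$
The operator norm is at most twice the maximum of the quadratic form over a $1/4$-net of at most $9^d$ points. Take a union bound. ∎

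Lemma 2 applies to $\bar A^\mu$ with $(d,\varrho)=(N,r)$. It also applies to $(a^\mu a^{\mu\top}-I)/n$ with $(d,\varrho)=(n,1)$, because $(a^\mu\cdot y)^2-1$ is centred and has bounded subexponential norm.

### A.3 Proof of Proposition 2

Put $K_0=\gamma n^2N/r$, so that $K\le K_0$ and $K_0\ge\gamma N$. W.o.p., $A^\mu=\bar A^\mu$ for all $\mu$.

*Synaptic noise.* The bound $|T_D(t)|\le2\max\{1,|t|\}^D$ and the tail estimate for $\|G\|$ give $\mathbb E\|f_D(Y)\|_F^4\le N^C$. By Cauchy–Schwarz the complement of $\mathcal G$ is negligible, so $\mathbb E\|f_D(Y)\|_F^2\le Cr$. By permutation symmetry,
$$\operatorname{Var}F_{ij,kl}=K\,\mathbb EA_{12}^2\le CKr/N^2\le C\gamma n^2/N .$$
For a unit vector $y$, the contribution of the $\zeta_e$ to $y^\top W(z)y$ or to $y^\top V(\chi)y$ is thus Gaussian with variance at most $C\gamma/N$. A union bound over a net and over all $z$ bounds the corresponding matrices by $C\sqrt\gamma$. We may therefore set $\tau=0$, in which case
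$$W(z)=\sum_\mu\big(p_\mu(z)^2-n^{-1}\big)A^\mu,\qquad V(\sigma)=\sum_\mu Q_\mu(\sigma)\,\frac{a^\mu a^{\mu\top}-I}n .$$

*Proof of (2.5).* Fix $z$ and let $\phi_\mu=p_\mu^4\mathbf 1\{p_\mu^2\le\gamma\}$. Then $n\phi_\mu/(4\gamma)\le np_\mu^2/4$. Using $e^t\le1+te^t$ and the subgaussian tail of $\sqrt n\,p_\mu$,
$$\mathbb Ee^{n\phi_\mu/(4\gamma)}\le1+\frac n{4\gamma}\mathbb E\big[p_\mu^4e^{np_\mu^2/4}\big]\le1+\frac C{\gamma n}.$$
Markov's inequality gives $\sum_\mu\phi_\mu\le4CK/n^2+8\gamma$, except with probability $e^{-2n}$. W.o.p. this holds for all $2^n$ values of $z$.

The matrix in (2.5) is $\sum_\mu s_\mu A^\mu$, with $s_\mu=p_\mu^2\mathbf 1\{p_\mu^2\le\gamma\}-1/n$. These coefficients satisfy
$$\|s\|_\infty\le\gamma+\frac1n,\qquad \frac rN\|s\|_2^2\le\frac rN\Big(\sum_\mu\phi_\mu+\frac K{n^2}\Big)\le C\gamma .$$
Condition on the tags, apply Lemma 2, and take a union bound over $z$.

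*Proof of (2.6).* Consider the sets $S$ of at most $2/\gamma+1$ patterns. By Hoeffding's inequality and a union bound, for all of them the empirical law of $(a^\mu_k)_{\mu\in S}$, $k\le n$, is within $o(1)$ of uniform.

Fix $S$ and $z$. Put $P=\sum_Sp_\mu^2$ and $X=\sum_Sp_\mu\epsilon_\mu$, with independent uniform signs $\epsilon_\mu$. Then
$$P=\frac1n\sum_kz_k\sum_{\mu\in S}p_\mu a^\mu_k\le\mathbb E|X|+o(1)\le\sqrt P+o(1).$$
Thus $P\le1+o(1)$. This forces $|S(z)|\le2/\gamma$, so we may take $S=S(z)$.

The same display gives $\operatorname{Var}|X|\le P-P^2+o(1)$. Let $X'$ be an independent copy of $X$. By Cauchy–Schwarz and Khintchine's inequality,
$$2P\big(P-\max_Sp_\mu^2\big)\le\operatorname{Var}(X^2)=\tfrac12\mathbb E(X^2-X'^2)^2\le C\sqrt{\operatorname{Var}|X|}.$$
This proves the second claim when $P\ge1/2$. For $P<1/2$ it is trivial.

*Proof of (2.7).* Condition on $\chi^\mu$. For $\nu\ne\mu$, let
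$$X_\nu=\chi^{\mu\top}\bar A^\nu\chi^\mu/\sqrt r .$$
These variables are independent, with bounded subexponential norm by Lemma 1. W.o.p. $\max_\nu|X_\nu|\le\ln^2N$. Hoeffding's inequality, applied to $\min\{X_\nu^2,\ln^4N\}$, then gives $\sum_\nu X_\nu^2\le CK_0$ w.o.p. Therefore
$$\max_{\nu\ne\mu}|Q_\nu(\chi^\mu)|=o(1),\qquad \frac1n\sum_{\nu\ne\mu}Q_\nu(\chi^\mu)^2\le\frac{CK_0r}{nN^2}\le C\gamma .$$
These coefficients are independent of the tags, so Lemma 2 bounds the terms $\nu\ne\mu$ of $V(\chi^\mu)$ by $C\sqrt\gamma$. The remaining error, $Q_\mu I/n$, is $o(1)$. ∎

## B Signal-to-noise analysis of polynomial rules

We prove Proposition 4. The diagonal entries of the data do not depend on the patterns, so we condition on them. In this appendix $i,j$ label sites of all $K$ patterns, and $i\sim j$ means that they are distinct sites of the same pattern.

With $t=\theta/\sqrt N$, the polynomial is a function of the variables $t\xi_i\xi_j+J_{ij}$. We regard it as a function $\Psi(\boldsymbol\xi,J)$, and $\|\cdot\|$ denotes the $L^2$ norm.

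### B.1 Operators

Use the orthonormal basis $\xi_Sh_\alpha(J)$, where $\xi_S=\prod_{i\in S}\xi_i$ and the $h_\alpha$ are Hermite polynomials. Then $\Psi$ lies in
$$\mathcal V=\operatorname{span}\{\xi_Sh_\alpha:\ |S|+2|\alpha|\le2D\}.$$
It is even in $\boldsymbol\xi$, so only even $|S|$ occur.

Let $b_i\xi_S=\mathbf 1\{i\in S\}\,\xi_{S\setminus i}$. Multiplication by $\xi_i$ equals $b_i+b_i^*$, and $\mathcal N=\sum_ib_i^*b_i$ multiplies $\xi_S$ by $|S|$.

The derivative $\partial_{ij}$ in $J_{ij}$ lowers the Hermite degree by one. For edges $e,e'$ we have $[\partial_e,\partial_{e'}^*]=\delta_{ee'}$, and $\sum_e\|\partial_e\Phi\|^2\le D\|\Phi\|^2$ in Hermite degree at most $D$. Define
$$L_i^-=t\sum_{j\sim i}b_j\partial_{ij},\qquad L_i^+=t\sum_{j\sim i}b_j^*\partial_{ij},\qquad L_i=L_i^-+L_i^+ .$$
These operators preserve $\mathcal V$. We claim that, for $\Phi\in\mathcal V$,
$$\sum_i\|L_i^+\Phi\|^2\le2Dt^2\|(\mathcal N+1)^{1/2}\Phi\|^2,\qquad \sum_i\|L_i^-\Phi\|^2\le t^2(N+2D)\|\mathcal N^{1/2}\Phi\|^2. \tag{B.1}$$

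For the first bound, Cauchy–Schwarz on the coefficient of each $\xi_S$ gives
$$\Big\|\sum_jb_j^*\phi_j\Big\|^2\le\sum_j\|(\mathcal N+1)^{1/2}\phi_j\|^2 .$$
Take $\phi_j=\partial_{ij}\Phi$ and sum over $i$, counting each edge twice.

For the second bound, consider the map $(\phi_j)_j\mapsto(\sum_{j\sim i}\partial_{ij}\phi_j)_i$ on families of Hermite degree at most $D$. By the commutation relation, its adjoint satisfies
$$\sum_j\Big\|\sum_{i\sim j}\partial_{ij}^*\psi_i\Big\|^2=(N-1)\sum_i\|\psi_i\|^2+\sum_j\sum_{i,i'\sim j}\langle\partial_{i'j}\psi_i,\partial_{ij}\psi_{i'}\rangle .$$
By Cauchy–Schwarz, the last sum is at most
$$\sum_j\sum_{i,i'\sim j}\|\partial_{i'j}\psi_i\|^2\le2D\sum_i\|\psi_i\|^2 .$$
The map therefore has squared norm at most $N+2D$. Apply it to $\phi_j=b_j\Phi$.

### B.2 A recursion in the degree

Let $\Psi^{(i)}$ be obtained by replacing $\xi_i$ with $0$ in the variables $t\xi_i\xi_j+J_{ij}$. Neither $\Psi^{(i)}$ nor $L_i$ involves $\xi_i$. Taylor's formula gives
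$$\Psi=e^{\xi_iL_i}\Psi^{(i)}=\cosh(L_i)\Psi^{(i)}+\xi_i\sinh(L_i)\Psi^{(i)} .$$
All series terminate because $L_i$ is nilpotent on $\mathcal V$. Writing $\mathbb E_i$ for the average over $\xi_i$, we obtain an operator form of Callen's identity [21]:
$$b_i\Psi=\mathbb E_i\tanh(L_i)\Psi. \tag{B.2}$$

We now reweight so that the linear term of the hyperbolic tangent dominates. For large $N$, set
$$\rho=DN^{-1/4}<1,\qquad \widetilde\Psi=\rho^{-\mathcal N}\Psi,\qquad \Lambda_i=L_i^-+\rho^{-2}L_i^+ .$$
Conjugation by $\rho^{-\mathcal N}$ sends $b_j$ to $\rho b_j$ and $b_j^*$ to $\rho^{-1}b_j^*$. Hence (B.2) becomes
$$b_i\widetilde\Psi=\mathbb E_i\sum_{l\ge1}\kappa_l\,(\rho\Lambda_i)^{l-1}\Lambda_i\widetilde\Psi, \tag{B.3}$$
where the Taylor coefficients of $\tanh$ satisfy $|\kappa_l|\le1$.

Combine (B.1) with $\|(\mathcal N+1)^{1/2}\Phi\|\le\|\mathbb E_{\boldsymbol\xi}\Phi\|+\sqrt2\,\|\mathcal N^{1/2}\Phi\|$. This gives
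$$\Big(\sum_i\|\Lambda_i\Phi\|^2\Big)^{1/2}\le\lambda_0\|\mathcal N^{1/2}\Phi\|+\lambda'\|\mathbb E_{\boldsymbol\xi}\Phi\|, \tag{B.4}$$
where
$$\lambda_0=\theta\big(1+D/N+2D^{-3/2}\big),\qquad \lambda'=\sqrt2\,\theta D^{-3/2}.$$
Since $\mathcal N\le2D$ on $\mathcal V$, each $\rho\Lambda_i$ has norm at most $\epsilon:=CD^{3/2}N^{-1/4}$ there.

Let $\widetilde\Psi_k$ be the component of Hermite degree $k$, and put
$$U_k=\|\mathcal N^{1/2}\widetilde\Psi_k\|,\qquad X_k=\Big(\sum_i\|\Lambda_i\widetilde\Psi_k\|^2\Big)^{1/2},\qquad Z_k=\|\mathbb E_{\boldsymbol\xi}\widetilde\Psi_k\| .$$
All three vanish for $k>D$. The reweighting does not change the average over $\boldsymbol\xi$, so
$$\sum_{k\ge1}Z_k^2=\operatorname{Var}\mathbb E[F\mid J]\le\operatorname{Var}F .$$

Each $\Lambda_i$ lowers the Hermite degree by exactly one. Projecting (B.3) on degree $k$ and taking the $\ell^2$ norm over $i$ gives
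$$U_k\le\hat U_k:=\sum_{l\ge1}\epsilon^{l-1}X_{k+l}.$$
By (B.4), with $\lambda=\lambda_0+\epsilon$,
$$\hat U_k=X_{k+1}+\epsilon\hat U_{k+1}\le\lambda\hat U_{k+1}+\lambda'Z_{k+1},\qquad \hat U_D=0 .$$
Thus $U_k\le\lambda'\sum_{l\ge1}\lambda^{l-1}Z_{k+l}$.

Because $D=O(\ln N)$, we have $\lambda^D\le e^3\theta^D$ for large $N$. Also $\lambda\ge\theta>1$. Young's convolution inequality yields
$$\Big(\sum_kU_k^2\Big)^{1/2}\le\lambda'\,\frac{\lambda^D}{\lambda-1}\sqrt{\operatorname{Var}F}\le CD^{-3/2}\theta^D\sqrt{\operatorname{Var}F}.$$
Every component of $\Psi-\mathbb E_{\boldsymbol\xi}\Psi$ has $|S|\ge2$. Consequently
$$\mathbb E\operatorname{Var}(F\mid J)=\|\Psi-\mathbb E_{\boldsymbol\xi}\Psi\|^2\le\rho^4\sum_kU_k^2\le C\,\frac{D\theta^{2D}}N\operatorname{Var}F .\qquad∎$$

## C Hebbian critical capacity analysis

We prove (2.12). Express each $\sqrt{N/2}\,Y^\mu$ in an orthonormal basis of the symmetric matrices with the Frobenius product. Stack these vectors as the rows of $\mathbf Y=\mathbf X+\mathbf Z$. Here $\mathbf Z$ has independent standard Gaussian entries, and $\Gamma=\mathbf X\mathbf X^\top$ has entries
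$$\Gamma_{\mu\nu}=\tfrac12N\theta^2(u^\mu\cdot u^\nu)^2 .$$
Since $\mathbb E(u^\mu\cdot u^\nu)^4\le3/N^2$ for $\mu\ne\nu$,
$$\mathbb E\|\Gamma\|_F^2\le\tfrac14K\theta^4(N^2+3K). \tag{C.1}$$

The tensor $\mathsf T$ is a function of $\mathbf Y^\top\mathbf Y$. It is therefore also a function of $O\mathbf Y$, where $O$ is an independent Haar orthogonal $K\times K$ matrix. Let $\mathbb P_{\boldsymbol\xi}$ be the law of $O\mathbf Y$ given the patterns, and let $\mathbb P_0$ be the law of $\mathbf Z$. Bounding relative entropy by the second moment of the likelihood ratio gives
$$I(\boldsymbol\xi;\mathsf T)\le\mathbb E_{\boldsymbol\xi}\ln\int\Big(\frac{d\mathbb P_{\boldsymbol\xi}}{d\mathbb P_0}\Big)^2d\mathbb P_0=\mathbb E_{\boldsymbol\xi}\ln\mathbb E_Oe^{\operatorname{tr}(O\Gamma)}. \tag{C.2}$$

We bound the last integral by a classical Gaussian comparison [22]. Write a standard Gaussian $K\times K$ matrix in polar form, $\mathbf G=O|\mathbf G|$. The two factors are independent, and $\mathbb E|\mathbf G|=sI$ for some $s>0$. We have
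$$\mathbb E\operatorname{tr}|\mathbf G|^2=K^2,\qquad \mathbb E\operatorname{tr}|\mathbf G|^4=K^2(2K+1).$$
Hölder's inequality then gives $(Ks)^2\ge K^4/(2K+1)$, so $s^2\ge K/3$. Since $O=\mathbb E[\mathbf G\mid O]/s$, Jensen's inequality yields
$$\mathbb E_Oe^{\operatorname{tr}(O\Gamma)}\le\mathbb Ee^{\operatorname{tr}(\mathbf G\Gamma)/s}\le\exp\Big(\frac{3\|\Gamma\|_F^2}{2K}\Big).$$
Inserting this in (C.2) and using (C.1) proves (2.12). ∎
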